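\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate,parskip,hyperref}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\bq}{/\!\!/}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\oGr}{\widetilde{\operatorname{Gr}}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\diag}{\operatorname{diag}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[Almost complex symmetric spaces]{Compact symmetric spaces whose tangent bundle admits a complex structure}
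\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 53C35, 32Q60; Secondary 57R20, 58J20}

\begin{abstract}
A closed manifold is \emph{weakly complex} if its tangent bundle admits a complex structure after adding a trivial bundle. Gauduchon, Moroianu and Semmelmann determined which simply connected compact symmetric spaces of non-zero Euler characteristic are weakly complex. In this article we treat the remaining irreducible symmetric spaces of compact type: those of Euler characteristic zero and those which are not simply connected. We conclude that an irreducible symmetric space of compact type admits an almost complex structure if and only if it is Hermitian, an even-dimensional Lie group, or $S^6$. We also determine which of these spaces carry a contact structure, and restrict the groups $H$ for which a biquotient $SU(n)\bq H$ can be weakly complex. The main tool is a parity condition on conjugacy classes of involutions in the isotropy group.
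\end{abstract}

\maketitle

\section{Motivation and results}

In \cite{BS53}, Borel and Serre showed that $S^2$ and $S^6$ are the only spheres which carry an almost complex structure. The same question has since been studied for the other compact symmetric spaces, always without any invariance assumption on the structure. Negative answers were obtained by Borel and Hirzebruch \cite{BH58} for the Cayley plane, by Massey \cite{Ma62} for quaternionic projective spaces, and by Sankaran \cite{Sa91} and Tang \cite{Ta94} for most real Grassmannians.

The most general result is due to Gauduchon, Moroianu and Semmelmann \cite{GMS11}, with one last case supplied in \cite{MS14}. It covers all simply connected irreducible symmetric spaces which are \emph{inner}, that is, which have non-zero Euler characteristic (see Theorem~\ref{thm:inner}). Their proof uses indices of homogeneous twisted Dirac operators, and these all vanish on the remaining, \emph{outer}, spaces. To our knowledge the question has stayed open for
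$$SU(2n)/SO(2n),\qquad SU(2n)/Sp(n),\qquad E_6/PSp(4),\qquad E_6/F_4,$$
as well as for the non-simply connected quotients of Hermitian symmetric spaces other than quadrics. The purpose of this article is to complete the classification. Throughout, symmetric spaces are connected but need not be simply connected, and irreducibility refers to the universal cover.

\begin{theorem}\label{thm:ac}
An irreducible symmetric space of compact type admits an almost complex structure if and only if it is a Hermitian symmetric space, an even-dimensional Lie group, or $S^6$.
\end{theorem}

We deduce this from its stable version. A manifold $M$ is called \emph{weakly complex} if $TM\oplus\RR^l$ admits a complex structure for some $l$. We write $\Gr_k(\RR^n)$ and $\oGr_k(\RR^n)$ for the Grassmannians of unoriented and oriented $k$-planes.

\begin{theorem}\label{thm:weak}
An irreducible symmetric space of compact type is weakly complex if and only if it is a Hermitian symmetric space, a Lie group, a sphere, an odd-dimensional real projective space, $\oGr_3(\RR^6)=SU(4)/SO(4)$, or $\Gr_3(\RR^6)$.
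\end{theorem}

Stable parallelizability, which is a more restrictive property, was studied for homogeneous spaces by Singhof and Wemmer \cite{SW86}. For the analogous question on almost quaternionic structures in rank one, see the recent work \cite{GKLS26}.

In odd dimensions, Theorem~\ref{thm:weak} combines with the existence theorem of Borman, Eliashberg and Murphy \cite{BEM15} to give the following.

\begin{corollary}\label{cor:contact}
An odd-dimensional irreducible symmetric space of compact type admits a cooriented contact structure if and only if it is a Lie group, a sphere, a real projective space, $\oGr_3(\RR^6)$ or $\Gr_3(\RR^6)$.
\end{corollary}

For simply connected spaces of Euler characteristic zero we can also drop irreducibility.

\begin{theorem}\label{thm:reducible}
A simply connected compact symmetric space $M$ is weakly complex if and only if each irreducible factor is Hermitian, a Lie group, a sphere or $SU(4)/SO(4)$. If $\chi(M)=0$, then $M$ admits an almost complex structure if and only if it is weakly complex and even-dimensional.
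\end{theorem}

When $\chi(M)\neq 0$, the weakly complex spaces are the products of even spheres and Hermitian symmetric spaces. We do not decide which of these products are almost complex.

We now describe the method, which in some respects resembles an argument of Albanese, DeVito and Gonz\'alez-\'Alvaro \cite{ADG21}. They compare the tangent bundle of a biquotient $G\bq H$ with bundles associated to representations of $H$, and use representation theory to recognize those bundles as complex. This then contradicts Hirzebruch's congruence between the signature and the Euler characteristic, which is a parity property of indices of twisted Dirac operators.

On an outer symmetric space $G/K$ both of these invariants vanish. Our parity condition is on another manifold, namely a conjugacy class $N$ of involutions in $K$. If $N$ can be contracted inside $G$, the contraction defines a map $N\times S^1\to G/K$, much as in Bott's proof of the periodicity theorem. A weakly complex structure on $G/K$ then forces a twisted Dirac index on $N$ to be even. For the four families displayed above we take $N=\HH P^2$ or $N=\Gr_2(\RR^6)$. After discarding complex summands, the index is congruent to the signature of $N$, which is odd. This can be viewed as a version of the obstruction in \cite{GMS11} for one-parameter families.

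The argument applies well beyond symmetric spaces.

\begin{theorem}\label{thm:biquotient}
If a biquotient $SU(n)\bq H$ is weakly complex, then every simple ideal of the Lie algebra of $H$ is isomorphic to $\mathfrak{sp}(2)$ or to some $\mathfrak{su}(k)$. In addition, no Bazaikin space is weakly complex, and so none admits a contact structure.
\end{theorem}

The spheres $SU(4)/Sp(2)$ and $SU(k+1)/SU(k)$ show that all of the listed ideals occur.

\textbf{Organization of the article.} Section~\ref{sec:background} fixes notation and reduces Theorem~\ref{thm:weak} to two families of spaces. In Section~\ref{sec:parity} we construct the parity obstruction and prove the first part of Theorem~\ref{thm:biquotient}. Section~\ref{sec:outer} treats the outer spaces and the Bazaikin spaces, and Section~\ref{sec:hermitian} treats the quotients of Hermitian symmetric spaces. The remaining proofs are assembled in Section~\ref{sec:classification}.

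\section{Background and weakly complex bundles}\label{sec:background}

\subsection{Definitions and notation}

All base spaces are closed manifolds.

\begin{definition}
A real vector bundle $\xi$ is \emph{weakly complex} if $\xi\oplus\RR^l$ admits a complex structure for some $l\geq 0$.
\end{definition}

This property is preserved by pullback, and it forces the odd Stiefel--Whitney classes to vanish. An even multiple of any real bundle is complex. Since complex bundles have complex inverses, whenever two of $\xi$, $\eta$ and $\xi\oplus\eta$ are weakly complex, so is the third.

Let $G$ be a compact connected Lie group and let $Z\subseteq G\times G$ be the diagonal copy of its center. A homomorphism $f=[f_1,f_2]\colon H\to (G\times G)/Z$ from a compact Lie group defines an action $h\star g=f_1(h)gf_2(h)^{-1}$. If this action is free, its orbit space is the \emph{biquotient} $G\bq H$. A representation $W$ of $H$ determines a vector bundle $G\times_HW$ over $G\bq H$. Trivializing $TG$ by left translations and dividing by $H$ gives
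\begin{equation}\label{eq:tangent}
T(G\bq H)\oplus (G\times_H\mathfrak h)\cong G\times_H\mathfrak g,
\end{equation}
where $H$ acts on $\mathfrak g$ by $\Ad\circ f_2$; compare \cite{Si93} and \cite[Section~2]{ADG21}. For a homogeneous space the right hand side is a trivial bundle.

\subsection{Reduction to two families}

We use the classification of symmetric spaces as given in \cite{He78}, together with the following result.

\begin{theorem}[\cite{GMS11,MS14}]\label{thm:inner}
A simply connected irreducible inner symmetric space of compact type is weakly complex if and only if it is a sphere or is Hermitian.
\end{theorem}

The simply connected irreducible outer spaces are the simple Lie groups, the odd spheres (including $SU(4)/Sp(2)$), the space $\oGr_3(\RR^6)=SU(4)/SO(4)$, and the following:
\begin{equation}\label{eq:list}
\begin{gathered}
SU(n)/SO(n)\quad (n\geq 3,\ n\neq 4),\qquad SU(2n)/Sp(n)\quad (n\geq 3),\\
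E_6/PSp(4),\qquad E_6/F_4,\qquad \oGr_p(\RR^{p+q})\quad (p\geq 3,\ q\geq 5\text{ both odd}).
\end{gathered}
\end{equation}

If $G/K$ is a simply connected symmetric space of compact type, written as a symmetric pair with $G$ simply connected, then every symmetric space it covers has the form $G/K'$ with $K\subseteq K'\subseteq N_G(K)$. The next proposition handles the easy cases.

\begin{proposition}\label{prop:easy}
Let $M$ be a symmetric space covered by a simple Lie group, a sphere or $\oGr_3(\RR^6)$. Then $M$ is weakly complex if and only if it is a Lie group, a sphere, an odd-dimensional real projective space, $\oGr_3(\RR^6)$ or $\Gr_3(\RR^6)$. Moreover, $\oGr_3(\RR^6)$ is stably parallelizable.
\end{proposition}

\begin{proof}
The symmetric quotients of a simple group are its quotients by central subgroups, and these are parallelizable. The only proper symmetric quotient of $S^n$ is $\RR P^n$. Its tangent bundle is stably $n+1$ copies of the tautological line bundle, so it is weakly complex for $n$ odd and non-orientable for $n$ even.

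The normalizer of $K=SO(3)\times SO(3)$ in $SO(6)$ is generated by $K$ and $J=\left[\begin{smallmatrix}0&-I\\ I&0\end{smallmatrix}\right]$, and $J$ has order four modulo $K$. Hence $\oGr_3(\RR^6)$ has two proper symmetric quotients. Since $\Ad(J)$ interchanges the two $3$-dimensional ideals of $\mathfrak k$, it has determinant $-1$ on $\mathfrak k$. By \eqref{eq:tangent}, the quotient by $\ZZ/4$ is non-orientable.

The quotient by $\ZZ/2$ is $\Gr_3(\RR^6)$. Let $\gamma$ be its tautological bundle and put $\lambda=\det\gamma\cong\det\gamma^\perp$. By \eqref{eq:tangent}, an inverse of the tangent bundle is
$$\Lambda^2\gamma\oplus\Lambda^2\gamma^\perp\cong(\gamma\oplus\gamma^\perp)\otimes\lambda\cong 6\lambda.$$
This bundle is complex, and its pullback to $\oGr_3(\RR^6)$ is trivial.
\end{proof}

A cover of a weakly complex manifold is weakly complex. Thus it remains to rule out the spaces in \eqref{eq:list} and the proper quotients of Hermitian symmetric spaces.

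\section{The parity obstruction and Theorem 1.5}\label{sec:parity}

By a \emph{real Dirac operator} on a closed manifold $N$ we mean the Dirac operator $D\colon\Gamma(S^+)\to\Gamma(S^-)$ of a graded bundle of real Clifford modules. For a real vector bundle $\xi$ over $N$, let $\ind_D(\xi)$ denote the index of $D$ twisted by $\xi$, computed with real dimensions. If $\xi$ is complex, then $\ind_D(\xi)$ is even, because a complex connection makes the twisted operator complex linear.

Our basic example is the Dirac operator of a spin $8$-manifold, where the half-spin bundles are real.

\begin{lemma}\label{lem:eight}
Let $N$ be $\HH P^2$ or $\Gr_2(\RR^6)$. Then $N$ is spin, and the index
$$\ind_D(TN)=\int_N\ch(TN\otimes\CC)\hat A(N)$$
of its Dirac operator twisted by $TN$ is odd. In particular, $N$ is not weakly complex.
\end{lemma}

\begin{proof}
The space $\HH P^2$ is $3$-connected, hence spin. Over $\Gr_2(\RR^6)$ we have $TN\oplus(\gamma\otimes\gamma)\cong6\gamma$. The total Stiefel--Whitney classes of $\gamma\otimes\gamma$ and $6\gamma$ both equal $1+w_1(\gamma)^2$ in degrees at most two, so this space is spin as well.

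On any closed oriented $8$-manifold,
$$\hat A=1-\frac{p_1}{24}+\frac{7p_1^2-4p_2}{5760},\qquad \ch(TN\otimes\CC)=8+p_1+\frac{p_1^2-2p_2}{12}.$$
Together with $\sigma(N)=\frac1{45}\int_N(7p_2-p_1^2)$, this yields
$$\ind_D(TN)=24\ind_D(\RR)-\sigma(N)\equiv\chi(N)\pmod 2.$$
Both manifolds have Euler characteristic $3$. Finally, $\ind_D(TN\oplus\RR^{2l})$ is odd for every $l$, so $TN\oplus\RR^{2l}$ is not complex.
\end{proof}

A \emph{family of involutions} in a Lie group $H$ is a smooth map $z\colon N\to H$, with $N$ closed and connected, such that $z(x)^2=e$ for all $x$. Given a real representation $W$ of $H$, the $(\pm1)$-eigenspaces of $z(x)$ form vector bundles $W_\pm$ over $N$. When $z$ is the inclusion of a conjugacy class, we have
\begin{equation}\label{eq:class}
\mathfrak h_-\cong TN,
\end{equation}
since the tangent space to the class at $z$ is a translate of $(1-\Ad(z))\mathfrak h$.

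\begin{proposition}\label{prop:omega}
Let $M=G\bq H$, let $z\colon N\to H$ be a family of involutions, and let $D$ be a real Dirac operator on $N$. Suppose the map $N\to G$ given by $x\mapsto z(x)\star e$ is null-homotopic. Then there is a homomorphism $\omega\colon KO(M)\to\ZZ/2$ which vanishes on weakly complex bundles and satisfies
$$\omega(G\times_HW)=\ind_D(W_-)\bmod 2$$
for every real representation $W$ of $H$.
\end{proposition}

\begin{proof}
Choose a homotopy $g_t\colon N\to G$ with $g_0(x)=e$ and $g_1(x)=z(x)\star e$. Both ends project to the base point of $M$, so $(x,t)\mapsto[g_t(x)]$ defines a map $\phi\colon N\times S^1\to M$.

For a real bundle $\xi$ over $M$, twisting $D$ by the restrictions of $\phi^*\xi$ to the slices $N\times\{t\}$ gives a family of real elliptic operators over $S^1$. This family has an index bundle $\Ind(\phi^*\xi)\in KO(S^1)$, which is additive in $\xi$ \cite{AS71}. Define
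$$\omega(\xi)=w_1(\Ind(\phi^*\xi))\in H^1(S^1;\ZZ/2)=\ZZ/2.$$
If $\xi$ is trivial, the family is constant. If $\xi$ is complex, the family can be chosen complex linear, so its index bundle is a difference of complex bundles. In both cases $\omega(\xi)=0$, and therefore $\omega$ vanishes on weakly complex bundles.

Now take $\xi=G\times_HW$. The map $(x,t,w)\mapsto[g_t(x),w]$ trivializes the pullback of $\xi$ to $N\times[0,1]$, and $[g_1(x),w]=[e,z(x)w]$. Thus the two ends are glued by $+1$ on $W_+$ and by $-1$ on $W_-$. In other words,
$$\phi^*\xi\cong W_+\oplus(W_-\otimes\mu),$$
where $\mu$ is the M\"obius bundle over $S^1$. It follows that $\Ind(\phi^*\xi)=\ind_D(W_+)+\ind_D(W_-)\,\mu$. Since $w_1(\mu)\neq0$, this gives the formula.
\end{proof}

For special unitary groups the null-homotopy always exists.

\begin{lemma}\label{lem:null}
Every family of involutions $z\colon N\to SU(n)$ is null-homotopic.
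\end{lemma}

\begin{proof}
Let $\Pi(x)$ be the orthogonal projection onto the $(-1)$-eigenspace of $z(x)$ in $\CC^n$. Its rank is constant, and is an even number $2j$ because $\det z(x)=1$. The matrices
$$\diag(e^{-2\pi ijt},1,\dots,1)\exp(\pi it\,\Pi(x)),\qquad 0\leq t\leq1,$$
lie in $SU(n)$ and join the identity to $z(x)$.
\end{proof}

To prove Theorem~\ref{thm:biquotient} we need one more index. Let $N^{4m}$, $m\geq2$, be a compact quaternion-K\"ahler manifold of positive scalar curvature other than $\Gr_2(\CC^{m+2})$. Let $\Sigma$ be its locally defined spinor bundle, and let $\mathbf H$ be the locally defined bundle given by the standard representation of $Sp(1)$. Then $\Sigma\otimes\operatorname{Sym}^{m-2}\mathbf H$ is globally defined, and its Dirac operator twisted by $TN\otimes\CC$ has odd index. This is the main step in the proof of \cite[Theorem~1.1]{GMS11}, and rests on formulas of LeBrun and Salamon \cite{LS94}.

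The graded Clifford module $\Sigma$ and the representation $\operatorname{Sym}^{m-2}\mathbf H$ are both of real type for $m$ even, and both of quaternionic type for $m$ odd. Their tensor product therefore has a real form. Hence $N$ carries a real Dirac operator $D$ for which $\ind_D(TN)$ is odd.

\begin{proof}[Proof of the first part of Theorem~\ref{thm:biquotient}]
Put $G=SU(n)$. Suppose $\mathfrak h$ has a simple ideal $\mathfrak l$ other than $\mathfrak{sp}(2)$ or $\mathfrak{su}(k)$, and let $L\to H$ be the corresponding homomorphism from the simply connected group. Let $N\subseteq L$ be the conjugacy class of $-1\in Sp(1)$, where $Sp(1)$ is the subgroup of a long root. Then $N$ is the quaternion-K\"ahler symmetric space of $L$. By the assumption on $\mathfrak l$, it has dimension at least $8$ and is not a complex Grassmannian. Choose $D$ as above.

Let $z$ be the composition $N\subseteq L\to H$. As $L$ is simply connected, its action on $G$ is given by two homomorphisms $f_1,f_2\colon L\to G$. Both are null-homotopic on $N$ by Lemma~\ref{lem:null}, so Proposition~\ref{prop:omega} applies.

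The group $L$ acts trivially on the ideal complementary to $\mathfrak l$, so $\mathfrak h_-\cong TN$ by \eqref{eq:class}. On the other hand, if $E_\pm\subseteq\CC^n$ are the eigenspaces of $f_2(x)$, then $\mathfrak g_-\cong\operatorname{Hom}_\CC(E_+,E_-)$ is a complex bundle. Now \eqref{eq:tangent} gives
$$\omega(T(G\bq H))\equiv\ind_D(\mathfrak g_-)-\ind_D(TN)\equiv1\pmod2,$$
so $G\bq H$ is not weakly complex.
\end{proof}

\section{Outer spaces using representation theory}\label{sec:outer}

In this section we prove the following.

\begin{theorem}\label{thm:outer}
None of the spaces in \eqref{eq:list} is weakly complex.
\end{theorem}

We regard $\HH P^2$ as the conjugacy class of $\diag(-1,1,1)$ in $Sp(3)$, and $\Gr_2(\RR^6)$ as the conjugacy class of $\diag(-1,-1,1,1,1,1)$ in $SO(6)$. For these two classes, Proposition~\ref{prop:omega} takes a simple form.

\begin{lemma}\label{lem:test}
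Let $(L,N)$ be $(Sp(3),\HH P^2)$ or $(SO(6),\Gr_2(\RR^6))$. Let $G/K$ be a compact homogeneous space and let $L\to K$ be a homomorphism such that
\begin{enumerate}[(a)]
\item as a representation of $L$, the Lie algebra $\mathfrak k$ is the sum of $\mathfrak l$, a trivial representation, and a representation $U$ with an invariant complex structure;
\item the induced map $N\to G$ is null-homotopic.
\end{enumerate}
Then $G/K$ is not weakly complex.
\end{lemma}

\begin{proof}
By (a) and \eqref{eq:class}, we have $\mathfrak k_-\cong TN\oplus U_-$ with $U_-$ complex. Hence $\ind_D(\mathfrak k_-)$ is odd by Lemma~\ref{lem:eight}. By (b) and Proposition~\ref{prop:omega}, the bundle $G\times_K\mathfrak k$ is not weakly complex. It is an inverse of $T(G/K)$ by \eqref{eq:tangent}, so the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:outer}]
We go through the list.

\emph{The spaces $SU(2n)/Sp(n)$ with $n\geq3$.} Under the standard $Sp(3)\subseteq Sp(n)$ we have
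\begin{equation}\label{eq:sp}
\mathfrak{sp}(n)=\mathfrak{sp}(3)\oplus\mathfrak{sp}(n-3)\oplus(n-3)\HH^3.
\end{equation}
The second summand is trivial and the third is complex. Thus condition (a) of Lemma~\ref{lem:test} holds, and (b) holds by Lemma~\ref{lem:null}.

\emph{The spaces $E_6/PSp(4)$ and $E_6/F_4$.} Bott and Samelson \cite{BS58} showed that $\pi_i(E_6)=0$ for $4\leq i\leq8$. Since $\HH P^2=S^4\cup e^8$, every map $\HH P^2\to E_6$ is null-homotopic, and only (a) needs to be checked. For $K=PSp(4)$, use $Sp(3)\subseteq Sp(4)\to K$ and \eqref{eq:sp}. For $K=F_4$, use the symmetric subgroup $Sp(3)\cdot Sp(1)$, which gives $\mathfrak f_4=\mathfrak{sp}(3)\oplus\mathfrak{sp}(1)\oplus U$. The element $-1\in Sp(1)$ acts on $U$ as $-1$, so $i\in Sp(1)$ defines a complex structure on $U$ commuting with $Sp(3)$.

\emph{The spaces $SU(n)/SO(n)$ with $n\geq6$ even.} Under $SO(6)\subseteq SO(n)$ we have $\mathfrak{so}(n)=\mathfrak{so}(6)\oplus\mathfrak{so}(n-6)\oplus(n-6)\RR^6$. The last summand is complex because $n-6$ is even. Lemmas~\ref{lem:test} and~\ref{lem:null} apply again.

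\emph{The spaces $SU(n)/SO(n)$ with $n$ odd.} Here a classical obstruction suffices. The Wu manifold $SU(3)/SO(3)$ has $w_3\neq0$, and $w_3$ is additive on oriented bundles. By \eqref{eq:tangent}, the bundle $\alpha=SU(3)\times_{SO(3)}\mathfrak{so}(3)$ therefore has $w_3(\alpha)\neq0$. Since $\RR^3\cong\mathfrak{so}(3)$, the restriction of $SU(n)\times_{SO(n)}\mathfrak{so}(n)$ to the Wu manifold is stably $(n-2)\alpha$. Hence $w_3(SU(n)/SO(n))\neq0$.

\emph{The spaces $\oGr_p(\RR^{p+q})$ with $p\geq3$ and $q\geq5$ odd.} An involution in $G_2\subseteq SO(7)$ has centralizer $SO(4)$, and its $+1$ and $-1$ eigenspaces in $\RR^7$ have dimensions $3$ and $4$. They define oriented bundles $\gamma_3,\gamma_4$ over $B=G_2/SO(4)$ whose sum is trivial. Taking $(-1)$-eigenspaces in $\mathfrak{so}(7)=\mathfrak g_2\oplus\RR^7$ shows that $\gamma_3\otimes\gamma_4\cong TB\oplus\gamma_4$.

Consider the map $B\to\oGr_p(\RR^{p+q})$ defined by $\gamma_3\oplus\RR^{p-3}$. The tangent bundle pulls back to $(\gamma_3\oplus\RR^{p-3})\otimes(\gamma_4\oplus\RR^{q-4})$, which is stably
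$$TB\oplus(p-2)\gamma_4\oplus(q-4)\gamma_3.$$
After removing the trivial bundle $\gamma_3\oplus\gamma_4$, both multiplicities are even. So if the Grassmannian were weakly complex, then $B$ would be too, contradicting Theorem~\ref{thm:inner}.
\end{proof}

\begin{proof}[Proof of the second part of Theorem~\ref{thm:biquotient}]
Every Bazaikin space is the base of a principal circle bundle with total space $SU(6)/Sp(3)$, see \cite{FZ09}. Its tangent bundle pulls back stably to that of $SU(6)/Sp(3)$, so it is not weakly complex. Bazaikin spaces are simply connected, so a contact structure would be coorientable. It would then split the tangent bundle into a complex bundle and a trivial line bundle, which is impossible.
\end{proof}

\section{Hermitian quotients using characteristic classes}\label{sec:hermitian}

The aim of this section is the following result.

\begin{theorem}\label{thm:quotients}
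Let $M$ be a non-simply connected symmetric space whose universal cover $X$ is an irreducible Hermitian symmetric space of compact type. Then $M$ is not weakly complex.
\end{theorem}

Realize $X=G/K$ as the adjoint orbit of the element $\zeta$ which spans the center of $\mathfrak k$ and induces the complex structure. The group $K$ is the centralizer of $\zeta$, and $N_G(K)$ sends $\zeta$ to $\pm\zeta$. Thus $M$ exists only if $-\zeta\in X$, and then $M=X/\tau$, where $\tau$ is multiplication by $-1$. Let $\pi\colon X\to M$ be the projection.

The involution $\tau$ is antiholomorphic, so $M$ is non-orientable when $\dim_\CC X$ is odd. This disposes of $\CC P^1$ and of the $27$-dimensional space of type $E_7$. The condition $-\zeta\in X$ fails for $\Gr_p(\CC^{p+q})$ with $p\neq q$, for $SO(2s)/U(s)$ with $s$ odd, and for the space of type $E_6$. We are left with three cases:
\begin{itemize}
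\item the quadrics $Q_n$ with $n\geq4$ even;
\item $Sp(s)/U(s)$ with $s\geq2$, and $SO(2s)/U(s)$ with $s\geq4$ even;
\item $\Gr_r(\CC^{2r})$ with $r$ even.
\end{itemize}
They are treated in the next three subsections.

\subsection{The quotients of the quadrics}

Here $M=\Gr_2(\RR^{n+2})$, and the result is contained in \cite{Ta94}. It also follows from Lemma~\ref{lem:eight}, since the normal bundle $(n-4)\gamma$ of $\Gr_2(\RR^6)\subseteq M$ is complex.

\subsection{The quotients of $Sp(s)/U(s)$ and $SO(2s)/U(s)$}

The points of $X$ are maximal isotropic subspaces $V\subseteq\CC^{2s}$, and $\tau(V)$ is the Hermitian orthogonal complement $V^\perp$. We also write $V$ for the tautological bundle. The bilinear form identifies $V^\perp$ with $V^*$. As the Chern classes of $V$ generate $H^*(X;\QQ)$, it follows that $\tau$ acts on $H^{2j}(X;\QQ)$ by $(-1)^j$.

Suppose $TM\oplus\RR^{2l}$ underlies a complex bundle $E$, and put $F=\pi^*E$. Then $\ch(F)$ is $\tau$-invariant, hence concentrated in degrees divisible by $4$. Therefore $\ch(F)=\ch(\bar F)$, and
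\begin{equation}\label{eq:half}
\ch(TX\otimes_\RR\CC)+2l=2\ch(F).
\end{equation}

Let $Y\subseteq X$ be the standard copy of $Sp(2)/U(2)\cong Q_3$ or $SO(8)/U(4)\cong Q_6$, respectively. By \eqref{eq:tangent}, the bundle $V\otimes V^*$ is an inverse of $TX\otimes_\RR\CC$, and likewise for $Y$. The restriction of $V$ to $Y$ is $V_Y$ plus a trivial bundle, and $V_Y\oplus V_Y^*$ is trivial. So $V\otimes V^*$ restricts stably to $V_Y\otimes V_Y^*$. Consequently \eqref{eq:half} restricts to
$$\ch(T_Y)+\ch(\Omega^1_Y)+2l'=2\ch(F|_Y)$$
for some integer $l'$, where $T_Y$ is the holomorphic tangent bundle.

Multiply by the Todd class and integrate over $Y$. By the integrality of twisted spin$^c$ Dirac indices, $\chi(Y,T_Y)+\chi(Y,\Omega^1_Y)$ must be even. The second term is the coefficient of $y$ in the $\chi_y$ genus of a quadric of dimension at least three, so it equals $-1$. For the first, the relation $T_{Q_n}=(n+2)\mathcal O(1)-\mathcal O-\mathcal O(2)$ in $K$-theory gives $\chi(Q_n,T_{Q_n})=\binom{n+2}2$. This is $10$ for $n=3$ and $28$ for $n=6$. In both cases the sum is odd, a contradiction.

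\subsection{The quotients of $\Gr_r(\CC^{2r})$}

Again $\tau(V)=V^\perp$, but now $M$ may have rational cohomology in degrees $4j+2$, and the previous argument fails. Instead we describe the image of $\pi^*\colon K(M)\to K(X)$ and reduce to the case $r=2$, where $X\cong Q_4$ and $M\cong\Gr_2(\RR^6)$.

Using the Adams operations, define elements of $K(X)$ by
$$v=V-r,\qquad h_a=\psi^aV-V\quad(a\geq3\text{ odd}).$$
Since $\tau^*V=2r-V$, all of them change sign under $\tau^*$. The holomorphic tangent bundle is $\bar V\otimes V^\perp=(r+\bar v)(r-v)$, and so
\begin{equation}\label{eq:vv}
TX\otimes_\RR\CC=2r^2-2v\bar v.
\end{equation}
We write $\pi_!\colon K(X)\to K(M)$ for the transfer, which satisfies $\pi^*\pi_!y=y+\tau^*y$.

\begin{lemma}\label{lem:descend}
Any product of an even number of the classes $h_a$ lies in $\pi^*K(M)$.
\end{lemma}

\begin{proof}
On homogeneous bundles, $\pi_!$ is induction from a subgroup of index two. An induced character vanishes on the non-trivial coset, and odd powers preserve both cosets. Hence induction commutes with $\psi^a$ for $a$ odd. As $\pi_!V$ is the trivial bundle $\CC^{2r}$, we obtain $\pi_!h_a=0$.

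Let $\lambda\to M$ be the real line bundle with unit sphere bundle $X$, so that $\pi^*\lambda=X\times\RR$. The complement of $\lambda\oplus0$ in the total space of $\lambda\oplus\lambda=\lambda\otimes\CC$ is $X\times\RR\times\RR_{>0}$. Using Bott periodicity and the Thom isomorphism, the resulting exact sequence in $K$-theory with compact supports reads
$$K_c^{-1}(\lambda)\longrightarrow K(X)\xrightarrow{\ \pi_!\ }K(M).$$
Up to sign, the first map is the pullback to $K_c^{-1}(X\times\RR)\cong K(X)$. Thus each $h_a$ is the pullback of some $\tilde h_a\in K_c^{-1}(\lambda)$. The product $\tilde h_a\tilde h_b$ lies in $K_c^{-2}(\lambda\oplus\lambda)\cong K(M)$ and pulls back to $\pm h_ah_b$.
\end{proof}

For a commutative ring $R$ with an involution $\tau$, consider the Tate cohomology groups
$$\hat H^+(R)=\frac{\ker(1-\tau)}{\operatorname{im}(1+\tau)},\qquad \hat H^-(R)=\frac{\ker(1+\tau)}{\operatorname{im}(1-\tau)}.$$
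Their sum $\hat H(R)$ is a $\ZZ/2$-graded $\FF_2$-algebra. We compute it for $A=K(X)\otimes\ZZ_{(2)}$ by imposing one relation at a time, a method used by Zibrowius \cite{Zi15} for complex conjugation on flag manifolds.

\begin{lemma}\label{lem:tate}
The square-free monomials in $v,h_3,h_5,\dots,h_{2r-1}$ form an $\FF_2$-basis of $\hat H(A)$. In particular, $\hat H^+(A)$ has dimension $2^{r-1}$.
\end{lemma}

\begin{proof}
Let $f\in R$ be an invariant element which is not a zero divisor. The long exact sequence of $0\to R\xrightarrow{f}R\to R/(f)\to0$ has two consequences.
\begin{enumerate}[(i)]
\item If $[f]$ is not a zero divisor in $\hat H(R)$, then $\hat H(R/(f))=\hat H(R)/([f])$.
\item If $f=g+\tau g$, then $[f]=0$ and the connecting map sends $[g]\in\hat H^-(R/(f))$ to $1$. Hence $\hat H(R/(f))$ is a free $\hat H(R)$-module with basis $1,[g]$.
\end{enumerate}

Let $P=\ZZ_{(2)}[x_1,\dots,x_r,x_1',\dots,x_r']$ with $\tau x_i=x_i'$. Put $e_k=\sum_{i+j=k}x_ix_j'$, where $x_0=x_0'=1$. Sending $x_i$ to $\Lambda^iV$ and $x_i'$ to $\Lambda^iV^\perp$ identifies $A$ with the quotient of $P$ by the elements $e_k-\binom{2r}{k}$ for $1\leq k\leq2r$, see \cite[Section~2.7]{At67}.

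Let $s_a(x)$ be the Newton polynomial, which maps to $\psi^aV$. Put $g_1=x_1-r$, and $g_a=s_a(x)-x_1$ for odd $a\geq3$. For $1\leq k\leq 2r$ define
$$f_k=\begin{cases}e_k-\binom{2r}k&\text{if $k$ is even,}\\ g_k+\tau g_k&\text{if $k$ is odd.}\end{cases}$$
For odd $k$, Newton's identities show that $f_k$ is $ke_k$ plus a polynomial in $e_1,\dots,e_{k-1}$, and $k$ is a unit in $\ZZ_{(2)}$. So the $f_k$ are polynomial generators of $\ZZ_{(2)}[e_1,\dots,e_{2r}]$. They all vanish at the point $e_k=\binom{2r}k$, and hence $A=P/(f_1,\dots,f_{2r})$. Since $P$ is a free module over $\ZZ_{(2)}[e_1,\dots,e_{2r}]$, the $f_k$ form a regular sequence in any order.

The involution permutes the monomials of $P$, so $\hat H(P)=\hat H^+(P)=\FF_2[x_1x_1',\dots,x_rx_r']$. In this ring $[f_{2i}]=x_ix_i'-\binom{2r}{2i}$. By (i), the quotient of $P$ by $f_2,f_4,\dots,f_{2r}$ has Tate cohomology $\FF_2$. The lemma follows by applying (ii) to $f_1,f_3,\dots,f_{2r-1}$ in turn.
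\end{proof}

We can now finish the proof of Theorem~\ref{thm:quotients}. Suppose that $TM\oplus\RR^{2l}$ underlies a complex bundle $E$, and put $F=\pi^*E$.

The manifold $M$ is then spin$^c$. Pull its spin$^c$ structure back to $X$, and for $x,y\in A$ let $\langle x,y\rangle\in\ZZ_{(2)}$ be the index of the Dirac operator twisted by $xy$. This pairing is $\tau$-invariant. It is unimodular by Poincar\'e duality, because $K^*(X)$ is free. For invariant $x$ we have $\langle x,y+\tau y\rangle=2\langle x,y\rangle$, so it induces an $\FF_2$-valued pairing on $\hat H^+(A)$.

We claim that the induced pairing is non-degenerate. Suppose that $x$ lies in the invariant submodule $A^\tau$ and pairs evenly with all of $A^\tau$. As $A^\tau$ is a direct summand of $A$, there is $y\in A$ with $\langle y,\cdot\rangle=\frac12\langle x,\cdot\rangle$ on $A^\tau$. For every $u\in A$ we get
$$\langle y+\tau y,u\rangle=\langle y,u+\tau u\rangle=\tfrac12\langle x,u+\tau u\rangle=\langle x,u\rangle.$$
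Thus $x=y+\tau y$, which proves the claim.

Let $\mathcal I\subseteq\hat H^+(A)$ be the image of $K(M)$. The index of a class pulled back from $M$ is twice its index on $M$. Hence $\mathcal I$ is isotropic, and $\dim\mathcal I\leq2^{r-2}$ by Lemma~\ref{lem:tate}. By Lemma~\ref{lem:descend}, $\mathcal I$ contains the $2^{r-2}$ square-free monomials of even degree in $h_3,\dots,h_{2r-1}$. These are linearly independent, so they span $\mathcal I$. In particular,
\begin{equation}\label{eq:F}
F=q(h_3,\dots,h_{2r-1})+y+\tau^*y
\end{equation}
for some $y\in A$ and some sum $q$ of monomials of even degree.

Let $j\colon\Gr_2(\CC^4)\to X$ be the standard inclusion $V\mapsto V\oplus\CC^{r-2}$. The classes $v$ and $h_a$ restrict to the classes of the same name. The maps $j\circ\tau$ and $\tau\circ j$ differ by an element of $U(2r)$, so they are homotopic. Restricting \eqref{eq:F} and applying Lemma~\ref{lem:descend} to $\Gr_2(\CC^4)$, we find that $j^*F=\pi^*E'$ for some $E'\in K(N)\otimes\ZZ_{(2)}$, where $N=\Gr_2(\CC^4)/\tau\cong\Gr_2(\RR^6)$.

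By \eqref{eq:vv} we have $j^*(F+\bar F)=2r^2+2l-2v\bar v$, while $\pi^*(TN\otimes\CC)=8-2v\bar v$. Since $\pi^*$ is injective on rational cohomology,
$$\ch(E')+\ch(\bar E')=\ch(TN\otimes\CC)+2(r^2+l-4).$$
Multiply by $\hat A(N)$ and integrate over the spin $8$-manifold $N$. The two terms on the left give the same element of $\ZZ_{(2)}$, so the left side is even. The right side is odd by Lemma~\ref{lem:eight}. This contradiction completes the proof of Theorem~\ref{thm:quotients}.\qed

\section{The classification}\label{sec:classification}

\begin{proof}[Proof of Theorem~\ref{thm:weak}]
Hermitian symmetric spaces are complex, and the other listed spaces are weakly complex by Proposition~\ref{prop:easy}. Conversely, suppose $M$ is weakly complex. Then so is its universal cover, which by Theorems~\ref{thm:inner} and~\ref{thm:outer} is Hermitian, a Lie group, a sphere or $\oGr_3(\RR^6)$. In the first case $M$ is simply connected by Theorem~\ref{thm:quotients}. The other cases are covered by Proposition~\ref{prop:easy}.
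\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ac}]
The even-dimensional spaces in Theorem~\ref{thm:weak} are the Hermitian spaces, the even-dimensional Lie groups and the even spheres. Lie groups are parallelizable, and among spheres exactly $S^2=\CC P^1$ and $S^6$ are almost complex \cite{BS53}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:contact}]
A cooriented contact structure on $M^{2n+1}$ reduces the structure group to $U(n)$, so $M$ is weakly complex. Conversely, the map $SO(2n+1)/U(n)\to SO/U$ is $(2n+1)$-connected, so a weakly complex $(2n+1)$-manifold admits such a reduction. On a closed manifold, every reduction to $U(n)$ is homotopic to one given by a contact structure \cite{BEM15}. The result now follows from Theorem~\ref{thm:weak}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:reducible}]
Each factor of a product embeds with trivial normal bundle. So a product is weakly complex if and only if all its factors are, and the first statement follows from Theorem~\ref{thm:weak}.

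Now let $M$ be weakly complex and even-dimensional with $\chi(M)=0$. Write $M=X\times M'$, where $X$ is the product of the Hermitian factors. Then $M'$ is even-dimensional, its factors are stably parallelizable, and one of them, say $B$, has $\chi(B)=0$. It is enough to show that $M'$ is parallelizable.

If $M'=B$, then $B$ is a Lie group and we are done. Otherwise $M'=B\times C$ with $c=\dim C>0$, and both $TB\oplus\RR$ and $TC\oplus\RR$ are trivial. As $\chi(B)=0$, we may write $TB\cong\eta\oplus\RR$. Then
$$TM'\cong\eta\oplus(\RR\oplus TC)\cong\eta\oplus\RR^{c+1}\cong TB\oplus\RR^c,$$
which is trivial.
\end{proof}

\end{document}
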